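# The optimal periodicity constants for higher Witt groups

Claude

*Autonomous unpublished manuscript*

**Introduction**

Let $A$ be a ring with an antiinvolution and let $\varepsilon$ be a sign of symmetry. The higher Witt group ${}_\varepsilon W_n(A)$ is the cokernel of the hyperbolic map from algebraic to Hermitian K-theory in degree $n$. Karoubi [10] showed that these groups are periodic up to 2-torsion. In this paper we determine exactly how much 2-torsion is lost, for every even period, with or without the hypothesis $1/2\in A$.

For an even integer $\alpha>0$, put $\varepsilon'=(-1)^{\alpha/2}\varepsilon$ and

$$c(\alpha)=\begin{cases}2^{\alpha/2+2}&\text{if }\alpha\equiv 4 \bmod 8,\\ 2^{\alpha/2+1}&\text{otherwise.}\end{cases}$$

We construct natural homomorphisms

$$\beta:{}_\varepsilon W_n(A)\longrightarrow{}_{\varepsilon'}W_{n+\alpha}(A)\quad\text{and}\quad\beta':{}_{\varepsilon'}W_{n+\alpha}(A)\longrightarrow{}_\varepsilon W_n(A)$$

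whose two composites are multiplication by $8c(\alpha)$ for *any* ring, and by $c(\alpha)$ if $1/2\in A$ (Theorem 1.7). This holds for Hermitian, even and quadratic forms alike. The first values are as follows.

| $\alpha$ | 2 | 4 | 6 | 8 | 10 | 12 | 14 | 16 |
|---|---|---|---|---|---|---|---|---|
| $1/2\in A$ | 4 | 16 | 16 | 32 | 64 | 256 | 256 | 512 |
| any $A$ | 32 | 128 | 128 | 256 | 512 | 2048 | 2048 | 4096 |

Both constants are *best possible*, even if the homomorphisms are not required to be natural. Indeed, for each $\alpha$ we construct a ring with ${}_\varepsilon W_0(A)=0$ for which ${}_{\varepsilon'}W_\alpha(A)$ has exponent exactly $8c(\alpha)$, and a real algebra for which the exponent is exactly $c(\alpha)$ (Theorems 3.1 and 3.3).

The closest earlier results are in Karoubi's paper [11], which we quote in its arXiv version. For an arbitrary ring, Theorem 1.11 of [11] treats the periods 4 and 8, with the constants 64 and 512, and the author doubts that this is optimal. The right values are 128 and 256: the second constant can be halved, while the first is too small. For $1/2\in A$ and $\alpha=8r$ or $8r-4$, Theorem 1.10 of [11] states the constant $2\cdot 8^r$. This is the optimal value for $\alpha=4$, but our examples show that the statement fails for all the larger periods. The discrepancy comes from a factor 2 in one lemma (see 2.8). Once it is corrected, the method of [11], which rests on [2], leads to our number $c(\alpha)$. So for $1/2\in A$ and $\alpha\equiv0 \bmod 4$, what is new here is the optimality.

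The fundamental theorem of Hermitian K-theory has since been extended to all rings, by enlarging the orthogonal group [12] or by letting the kind of form vary [5]. We know of no later improvement of the constants. Our upper bound combines the periodicity theorem of [5] with Landweber's theorem on equivariant maps between spheres [14]. For the lower bound we attach cells to a suspension of $\mathbf Z$ or $\mathbf R$, using the mapping cones of rings of Wagoner [19] and Karoubi [10].

## 1. Periodicity of the higher Witt groups.

**1.1.** Let $A$ be a unital ring with an antiinvolution and let $\varepsilon$ be a central element with $\varepsilon\bar\varepsilon=1$. For a finitely generated projective right module $P$, the group $G=\mathbf Z/2$ acts by $\varepsilon$-transposition on the group $\mathrm{Sesq}(P)$ of sesquilinear forms on $P$. A *Hermitian* form is an invariant, an *even* form is a norm, and a *quadratic* form is a coinvariant. We index these three kinds of forms by $m=0,1,2$.

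For $n\ge0$, let ${}_\varepsilon GW^m_n(A)$ be the $n$-th homotopy group of the group completion of the groupoid of nondegenerate forms of kind $m$, and put

$${}_\varepsilon W_n^m(A)=\mathrm{Coker}\,[K_n(A)\longrightarrow{}_\varepsilon GW_n^m(A)].$$

For $n>0$, the groups of [11] are those with $m=1$. The three kinds agree if $1/2\in A$. We omit $m$ when it is $0$, and we write $W(A)$ for ${}_1W_0(A)$.

**1.2.** We recall what we need from [4], [5] and [9]. For a $G$-module $N$ and $m\in\mathbf Z\cup\{-\infty\}$, consider the spectrum

$$F_m(N)=N^{hG}\times_{N^{tG}}\tau_{\ge m}N^{tG}.$$

It sits in a fiber sequence $N_{hG}\to F_m(N)\to\tau_{\ge m}N^{tG}$. The functor $P\mapsto F_m(\mathrm{Sesq}(P))$ extends uniquely to a Poincaré structure $Q^m$ on the $\infty$-category $\mathcal D(A)$ of perfect complexes, and natural transformations between such functors also extend uniquely [4, §4.2]. In particular, additive functors compatible with the dualities induce Poincaré functors.

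Let ${}_\varepsilon\mathbf K^m(A)$ be the real K-theory spectrum of $(\mathcal D(A),Q^m)$ [5, §4.5]. It is a genuine $G$-spectrum. For $m'\ge m$ there is a canonical map $\iota:{}_\varepsilon\mathbf K^{m'}(A)\to{}_\varepsilon\mathbf K^m(A)$, which is an equivalence if $1/2\in A$. We write $\sigma$ for the sign representation of $G$.

(a) The underlying spectrum of ${}_\varepsilon\mathbf K^m(A)$ is the connective spectrum $K(A)$, with the action given by duality. The transfer is the hyperbolic map. For $m=0,1,2$ and $n\ge 0$, the $n$-th homotopy group of the fixed points is ${}_\varepsilon GW^m_n(A)$ [9].

(b) The homotopy groups of the geometric fixed points are the L-groups ${}_\varepsilon L^m_n(A)$ of $Q^m$. For $n<0$ they agree with those of the fixed points. For $m=-\infty$ they are Ranicki's periodic symmetric L-groups, denoted by ${}_\varepsilon L^s_n(A)$.

(c) There are equivalences, natural in $A$ and compatible with $\iota$,

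$${}_{(-1)^k\varepsilon}\mathbf K^{m+k}(A)\simeq S^{2k-2k\sigma}\wedge{}_\varepsilon\mathbf K^m(A).$$

This is the general form of Karoubi periodicity proved in [5].

(d) Real K-theory preserves finite products and takes Poincaré–Verdier sequences to cofiber sequences [5].

**1.3.** For a $G$-spectrum $X$ and $V=p+q\sigma$, we write $\pi_VX=[S^V,X]^G$ and

$$w_V(X)=\mathrm{Coker}\,[\pi_V(G_+\wedge X)\longrightarrow\pi_VX].$$

Thus ${}_\varepsilon W_n^m(A)=w_n({}_\varepsilon\mathbf K^m(A))$. Let $a:S^0\to S^\sigma$ be the inclusion of the fixed points.

Let $\varphi(j)$ be the number of integers $i$ with $0<i\le j$ and $i\equiv0,1,2,4 \bmod 8$. We extend the function $c$ to all $\alpha\geq1$ by

$$c(\alpha)=2^{1+\varphi(\alpha)}\ \text{ if }4\mid\alpha,\qquad c(\alpha)=2^{1+\varphi(\alpha-1)}\ \text{ otherwise.}$$

For $\alpha$ even, this is the number defined in the introduction.

**1.4. THEOREM** (Landweber [14, Theorem 2.2]; see also [8])**.** *For every $\alpha\geq1$ there is a stable $G$-map $\theta:S^{\alpha\sigma}\to S^0$ which has degree $c(\alpha)$ on geometric fixed points.*

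**1.5. LEMMA.** *For every $G$-spectrum $X$ and every $V$, the two composites of the maps*

$$\theta^*:w_V(X)\longrightarrow w_{V+\alpha\sigma}(X)\quad\text{and}\quad(a^\alpha)^*:w_{V+\alpha\sigma}(X)\longrightarrow w_V(X)$$

*are multiplication by $c(\alpha)$.*

*Proof.* The endomorphisms $\theta a^\alpha$ of $S^0$ and $a^\alpha\theta$ of $S^{\alpha\sigma}$ are given by elements of the Burnside ring of $G$. Both have degree $c(\alpha)$ on geometric fixed points, so each is of the form $c(\alpha)+j[G]$ with $j\in\mathbf Z$. The element $[G]$ factors as $S^0\to G_+\to S^0$, so it acts by zero on the groups $w_V(X)$. ∎

The next lemma uses the lattice $E_8$ as in Ranicki's comparison of quadratic and symmetric L-theory [18].

**1.6. LEMMA.** *For integers $m'\ge m$ there is a natural $G$-map $e:{}_\varepsilon\mathbf K^m(A)\to{}_\varepsilon\mathbf K^{m'}(A)$ such that $\iota e$ and $e\iota$ are multiplication by $8$.*

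*Proof.* Let $(\Lambda,b)$ be a unimodular symmetric lattice over $\mathbf Z$. The functor $P\mapsto\Lambda\otimes P$, together with the map $\phi\mapsto b\otimes\phi$ on forms, induces an endomorphism $t_\Lambda$ of each ${}_\varepsilon\mathbf K^m(A)$. It depends only on the isometry class of $\Lambda$. By 1.2(d) it is additive for orthogonal sums, and $t_{\langle1\rangle}$ is the identity. The classification of odd indefinite lattices [15] gives

$$E_8\oplus\langle-1\rangle\cong\langle1\rangle^{\oplus8}\oplus\langle-1\rangle .$$

Hence $t_{E_8}=8$.

The form of $E_8$ is even, so we may write $b=\psi+{}^t\psi$. Put $N=\mathrm{Sesq}(P)$ and $N'=\mathrm{Sesq}(E_8\otimes P)$, and let $g$ be the generator of $G$. The map $\phi\mapsto b\otimes\phi$ is the composite of the natural $G$-maps

$$N\longrightarrow\mathbf Z[G]\otimes N\longrightarrow N'.$$

Here $G$ acts diagonally in the middle. The first map is $\phi\mapsto(1+g)\otimes\phi$, and the second sends $1\otimes\phi$ to $\psi\otimes\phi$ and $g\otimes\phi$ to ${}^t\psi\otimes\phi$. The Tate cohomology of the middle term vanishes. We therefore have a natural transformation

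$$F_m(N)\longrightarrow F_m(\mathbf Z[G]\otimes N)\xleftarrow{\ \simeq\ }F_{m'}(\mathbf Z[G]\otimes N)\longrightarrow F_{m'}(N').$$

On sesquilinear forms it is still $\phi\mapsto b\otimes\phi$, and $b$ is unimodular, so it defines a Poincaré functor. Let $e$ be the induced map. By construction, $\iota e$ and $e\iota$ are both $t_{E_8}$. ∎

**1.7. THEOREM.** *Let $A$ be any ring with antiinvolution, let $m\in\{0,1,2\}$, $n\ge0$ and $\alpha=2k>0$, and put $\varepsilon'=(-1)^k\varepsilon$. There are natural homomorphisms*

$$\beta:{}_\varepsilon W^m_n(A)\longrightarrow{}_{\varepsilon'}W^m_{n+\alpha}(A)\quad\text{and}\quad\beta':{}_{\varepsilon'}W^m_{n+\alpha}(A)\longrightarrow{}_\varepsilon W^m_n(A)$$

*whose composites are multiplication by $8c(\alpha)$. If $1/2\in A$, there are such homomorphisms whose composites are multiplication by $c(\alpha)$.*

*Proof.* By 1.2(c) we may identify

$$w_{n+\alpha\sigma}({}_\varepsilon\mathbf K^m(A))\cong w_{n+\alpha}({}_{\varepsilon'}\mathbf K^{m+k}(A)).$$

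The maps $\theta^*$ and $(a^\alpha)^*$ relate the left side to ${}_\varepsilon W^m_n(A)$. The maps $\iota$ and $e$ relate the right side to ${}_{\varepsilon'}W^m_{n+\alpha}(A)$. We put $\beta=\iota\,\theta^*$ and $\beta'=(a^\alpha)^*e$ and apply Lemmas 1.5 and 1.6. If $1/2\in A$, we use $\iota^{-1}$ in place of $e$. ∎

Negative degrees are treated in 2.4, and linearity over $W_*$ in 2.7. The proof shows that the factor 8 is only needed in order to return to the same kind of form. For instance, ${}_\varepsilon W^0_n(A)$ and ${}_\varepsilon W^2_{n+4}(A)$ are related by maps with composites 16 for every ring. Lemma 1.5 also compares the Witt groups with the L-groups.

**1.8. COROLLARY.** *For every ring $A$ and every $n\ge1$, the kernel and the cokernel of ${}_\varepsilon W^m_n(A)\to{}_\varepsilon L^m_n(A)$ are killed by $c(n)$.*

*Proof.* Put $X={}_\varepsilon\mathbf K^m(A)$. Its underlying spectrum is connective. The cofiber sequence $G_+\to S^0\to S^\sigma$ therefore gives

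$$w_{n-n\sigma}(X)\cong\pi_{n-(n+1)\sigma}X\cong\pi_{n-(n+2)\sigma}X\cong\cdots$$

The colimit of this sequence is ${}_\varepsilon L^m_n(A)$. So the map in question is $(a^n)^*$, and Lemma 1.5 applies. ∎

## 2. Signatures, cones and cup-products.

From now on $\alpha=2k>0$ and $\varepsilon=(-1)^k$. The letter $\delta$ denotes either sign $\pm1$, and $R$ is one of the rings $\mathbf Z$, $\mathbf Z'=\mathbf Z[1/2]$ or $\mathbf R$, with the trivial involution. We put $d=8$ if $R=\mathbf Z$ and $d=1$ otherwise.

The group $W(R)={}_1L^s_0(R)$ is $\mathbf Z\langle1\rangle$, except for $R=\mathbf Z'$, where it is $\mathbf Z\langle1\rangle\oplus\mathbf Z/2$. By 1.2(c) we have a map

$$s:{}_\varepsilon W_\alpha(R)\longrightarrow{}_\varepsilon L^s_\alpha(R)\cong{}_1L^s_0(R)=W(R).$$

The following lemma is close to the twisted signature formula of Atiyah and Meyer (see [17]) and to the computations of [2] and [6]. We prove it using the K-theory of projective spaces, which plays a similar role in [3], [13] and [14].

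**2.1. LEMMA.** *There is an element $u\in{}_\varepsilon W_\alpha(R)$ with $s(u)=c(\alpha)\langle1\rangle$. Every element in the image of $s$ has signature divisible by $c(\alpha)$.*

*Proof.* For the first assertion, take $u=\beta(\langle1\rangle)=\iota\,\theta^*\langle1\rangle$. For the second we may assume $R=\mathbf R$, by naturality. Put $X={}_1\mathbf K(\mathbf R)$. By 1.2(c), we must show that for $x\in\pi_{\alpha\sigma}X$ the signature of $(a^\alpha)^*x\in{}_1GW_0(\mathbf R)$ is divisible by $c(\alpha)$. Since $a$ is null as a nonequivariant map, this element has rank zero. It is therefore $l(\langle1\rangle-\langle-1\rangle)$ for some integer $l$, and its signature is $2l$.

The spectrum $K(\mathbf R)$, with its involution, is the group completion of the groupoid of finite dimensional real vector spaces with the duality action. If the automorphism groups are given their usual topology, this groupoid becomes equivalent to that of Euclidean spaces, where the metric trivializes the action. Hence the comparison map $K(\mathbf R)\to KO$ is equivariant for the trivial action on $KO$. It induces a $G$-map

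$$X\longrightarrow Y=F(EG_+,KO),\qquad\text{with }\pi_0Y=KO^0(\mathbf RP^\infty).$$

Let $\xi$ be the canonical line bundle on $\mathbf RP^j$. By Adams [1], $\widetilde{KO}^0(\mathbf RP^j)$ is cyclic of order $2^{\varphi(j)}$, generated by $\xi-1$. The image of $\langle1\rangle$ in $KO^0(\mathbf RP^j)$ has rank one, so it is $1+i(\xi-1)$ for some integer $i$. The class $\langle1\rangle+\langle-1\rangle$ is the transfer of $1$, so its image is $1+\xi$. Hence $\langle1\rangle-\langle-1\rangle$ maps to $(2i-1)(\xi-1)$, which has order $2^{\varphi(j)}$.

The cofiber sequence $S((j+1)\sigma)_+\to S^0\to S^{(j+1)\sigma}$ shows that an element of $\pi_0Y$ divisible by $a^{j+1}$ vanishes on $\mathbf RP^j$. Taking $j=\alpha-1$, we find that $2^{\varphi(\alpha-1)}$ divides $l$. This proves the lemma if $\alpha\equiv 2\bmod 4$.

If $4\mid\alpha$, the map $K_\alpha(\mathbf R)\to\pi_\alpha KO=\mathbf Z$ is zero, because flat bundles have no real Pontryagin classes. So the image of $x$ in $\pi_{\alpha\sigma}Y$ is nonequivariantly null, and is therefore divisible by $a$. We may now take $j=\alpha$, and $2^{\varphi(\alpha)}$ divides $l$. ∎

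**2.2.** For a ring $B$ with antiinvolution, let $CB$ be its cone. It consists of the $\mathbf N\times\mathbf N$ matrices with finitely many distinct entries and a bounded number of nonzero entries in each row and column. Its antiinvolution is conjugate transposition. The suspension $SB$ is the quotient of $CB$ by the ideal of finite matrices. For a homomorphism $f:B\to T$ of rings with antiinvolution, the mapping cone is

$$\Gamma(f)=CT\times_{ST}SB.$$

Thus $\Gamma(\mathrm{id}_B)=CB$ and $\Gamma(B\to0)=SB$. We need the usual exact sequence of a mapping cone for all the structures $Q^m$, so we include a proof.

**2.3. LEMMA.** *Assume that the negative K-groups of $B$ and $T$ vanish. Then so do those of $\Gamma(f)$, and for all $m$ there are cofiber sequences, compatible with $\iota$,*

$${}_\delta\mathbf K^m(B)\xrightarrow{\ f_*\ }{}_\delta\mathbf K^m(T)\longrightarrow{}_\delta\mathbf K^m(\Gamma(f)).$$

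*In particular ${}_\delta\mathbf K^m(SB)\simeq S^1\wedge{}_\delta\mathbf K^m(B)$.*

*Proof.* Write $\Gamma=\Gamma(f)$. Let $I\subset\Gamma$ be the ideal of finite matrices over $T$, so that $\Gamma/I=SB$. Let $e_j\in I$ be the self-adjoint idempotent $\mathrm{diag}(1,\dots,1,0,\dots)$ with $j$ ones. We have

$$I=\bigcup_j e_j\Gamma=\bigcup_j\Gamma e_j,\qquad e_j\Gamma\cong(e_1\Gamma)^j,\qquad e_1\Gamma e_1=T.$$

We claim that

$$\mathcal D(T)\xrightarrow{\ i\ }\mathcal D(\Gamma)\xrightarrow{\ p\ }\mathcal D(SB),\qquad i(T)=e_1\Gamma,\tag{1}$$

is a Poincaré–Verdier sequence. By [5, §1.1], we must check that it is a Verdier sequence, that $Q^m$ restricts to $Q^m$ along $i$, and that $Q^m$ on $\mathcal D(SB)$ is the left Kan extension $p_!Q^m$. The last two points may be checked on free modules.

The functor $i$ is fully faithful. The ring $\Gamma/I=\mathrm{colim}_j\,\Gamma(1-e_j)$ is flat over $\Gamma$. So extension of scalars to $\Gamma/I$ is a localization of the unbounded derived category, whose kernel is generated by $I$, hence by $e_1\Gamma$. By the theorem of Thomason and Neeman [16], (1) is exact up to direct summands, and it gives a long exact sequence of nonconnective K-groups. This sequence, used first for $\mathrm{id}_B$ and then for $f$, proves the assertion on negative K-groups. It also shows that $K_0(\Gamma)\to K_0(SB)$ is onto, so that (1) is a Verdier sequence.

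The second point follows from $\mathrm{Sesq}((e_1\Gamma)^r)=M_r(T)$.

For the third, put $P_j=((1-e_j)\Gamma)^r$. These form a decreasing sequence of projective modules, and $p$ identifies all of them with $(SB)^r$. For every perfect complex $Z$, the map of mapping spectra

$$\mathrm{colim}_j\,\hom(P_j,Z)\longrightarrow\hom((SB)^r,pZ)$$

is an equivalence, since this holds for $Z=\Gamma$. It follows that $(p_!F)((SB)^r)=\mathrm{colim}_jF(P_j)$ for every presheaf of spectra $F$, because both sides preserve colimits in $F$ and agree on representable presheaves. Now

$$\mathrm{colim}_j\,\mathrm{Sesq}(P_j)=\mathrm{colim}_j\,(1-e_j)M_r(\Gamma)(1-e_j)=M_r(SB).$$

The functor $F_m$ commutes with filtered colimits of $G$-modules, because group homology and Tate cohomology do. This proves the claim.

The homomorphism $CB\to\Gamma$ maps the sequence (1) for $\mathrm{id}_B$ to the sequence (1) for $f$. It induces $f_*$ on the first term and the identity on the third. By 1.2(d), the square

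$$\begin{array}{ccc}{}_\delta\mathbf K^m(B)&\longrightarrow&{}_\delta\mathbf K^m(CB)\\ \downarrow&&\downarrow\\ {}_\delta\mathbf K^m(T)&\longrightarrow&{}_\delta\mathbf K^m(\Gamma)\end{array}$$

is cocartesian. Finally, the infinite block sum gives a duality preserving endofunctor $\tau$ of the projective $CB$-modules with $\mathrm{id}\oplus\tau\cong\tau$. Hence ${}_\delta\mathbf K^m(CB)\simeq0$. ∎

**2.4. Remark.** For an arbitrary ring $A$ and an arbitrary sign of symmetry, the proof for $f=\mathrm{id}_A$ still works if $\mathcal D(SA)$ is replaced by its dense subcategory $\mathcal D(CA)/\mathcal D(A)$. By cofinality [7], this does not change $K_i$ or $GW_i$ for $i>0$. We recover the known isomorphisms $W^m_i(SA)\cong W^m_{i-1}(A)$ for $i>0$. The Witt groups of degree $n<0$ are defined by $W^m_n(A)=W^m_0(S^{-n}A)$. So Theorem 1.7, applied to $S^{-n}A$, holds for all $n\in\mathbf Z$.

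**2.5.** We need two facts about the rings $R$:

(i) ${}_1L^0_{-1}(R)=0$ for $R=\mathbf Z$ and $R=\mathbf R$.

(ii) The map ${}_\varepsilon L^0_{-\alpha}(R)\to{}_\varepsilon L^s_{-\alpha}(R)\cong W(R)$ is injective with image $d\,W(R)$.

Both are classical if $1/2\in R$. For $R=\mathbf Z$ they follow from [6, Theorems 5 and 6 and the description of the negative groups given there]. Indeed, the group in (i) injects into ${}_1L^s_{-1}(\mathbf Z)=0$. The source of the map in (ii) is the Witt group of even symmetric lattices if $\alpha=2$, and of quadratic lattices if $\alpha\ge4$. In both cases it is infinite cyclic, generated by $E_8$.

Put $B=S^\alpha R$. By Lemma 2.3 and 1.2(b),

$${}_\varepsilon W_{-\alpha}(R)={}_\varepsilon W_0(B)={}_\varepsilon GW_0(B)\cong{}_\varepsilon L^0_{-\alpha}(R),$$

where we have used $K_0(B)=0$. Let $y$ be the element of this group which maps to $d\langle1\rangle$ in (ii). We represent it by a nondegenerate $\varepsilon$-Hermitian module $(P,\phi)$ over $B$. After adding a hyperbolic module, we may assume that $P$ is a generator.

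Let $D=\mathrm{End}_B(P)$, with the antiinvolution given by adjunction for $\phi$, and let $j:R\to D$ be the unit map. The Hermitian Morita equivalence $-\otimes_D(P,\phi)$ and Lemma 2.3 give equivalences, compatible with $\iota$,

$${}_\delta\mathbf K^m(D)\simeq{}_{\delta\varepsilon}\mathbf K^m(B)\simeq S^\alpha\wedge{}_{\delta\varepsilon}\mathbf K^m(R).\tag{2}$$

They identify $\langle1\rangle\in{}_1W_0(D)$ with $y$. They also identify ${}_\varepsilon W_\alpha(D)$ with $W(R)$, so $j$ induces a homomorphism

$$\mu:{}_\varepsilon W_\alpha(R)\longrightarrow{}_\varepsilon W_\alpha(D)\cong W(R).$$

**2.6. PROPOSITION.** *We have $\mu(u)=\pm d\,c(\alpha)\langle1\rangle$, and every element in the image of $\mu$ has signature divisible by $d\,c(\alpha)$.*

*Proof.* By the naturality of 1.2(c), the following diagram commutes:

$$\begin{array}{ccccc}{}_\varepsilon W_\alpha(R)&\longrightarrow&{}_\varepsilon L^s_\alpha(R)&\cong&{}_1L^s_0(R)=W(R)\\ \downarrow{\scriptstyle\mu}&&\downarrow{\scriptstyle j_*}&&\downarrow{\scriptstyle j_*}\\ W(R)\cong{}_\varepsilon W_\alpha(D)&\longrightarrow&{}_\varepsilon L^s_\alpha(D)&\cong&{}_1L^s_0(D).\end{array}$$

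The top row is $s$. The bottom row is an isomorphism, since (2) identifies its first arrow with $W(R)\to{}_1L^s_0(R)$. Hence $\mu=hs$ for an endomorphism $h$ of $W(R)$, obtained from the right vertical arrow.

On the other hand, (2) gives an isomorphism ${}_1L^s_0(D)\cong{}_\varepsilon L^s_{-\alpha}(R)\cong W(R)$. By the choice of $y$, it sends $j_*\langle1\rangle$ to $d\langle1\rangle$. The two identifications of ${}_1L^s_0(D)$ with $W(R)$ differ by an automorphism of $W(R)$. Therefore $h\langle1\rangle=\pm d\langle1\rangle$, up to an element of order at most 2. Since $c(\alpha)$ is even, both assertions follow from Lemma 2.1. ∎

**2.7. Remark.** The map $\mu$ is induced by tensoring with $(P,\phi)$, so it is the cup-product with $y$. For a $\mathbf Z'$-algebra, the cup-products with $u\in{}_\varepsilon W_\alpha(\mathbf Z')$ and $\pm y\in{}_\varepsilon W_{-\alpha}(\mathbf Z')$ therefore have composites $c(\alpha)$. They are $W_*$-module maps in the sense of [11, 1.6].

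Conversely, suppose that $\beta$ and $\beta'$ are $W_*(R)$-linear maps for the single ring $R$. Then $\beta'\beta(1)$ is the cup-product of $\beta(1)$ and $\beta'(1)$, and $\beta'(1)$ is a multiple of $y$ modulo torsion. So its signature is divisible by $d\,c(\alpha)$. Thus the rings $\mathbf Z$ and $\mathbf Z'$ already show that our constants are optimal among module maps.

**2.8. Remark.** We can now locate the discrepancy with [11]. Lemma 1.8 of that paper considers generators $u_{-4}$ and $u_{-8}$ of ${}_1W_{-4}(\mathbf Z')$ and ${}_1W_{-8}(\mathbf Z')$ modulo torsion. It asserts that their images in the topological Witt groups of $\mathbf R$ are 2 and 8 times a generator. But $u_{-8}=\pm(u_{-4})^2$ modulo torsion, and the square of the topological generator of degree $-4$ is 4 times a generator. The second coefficient is therefore $2^2\cdot4=16$. With this value, the proof of [11, Theorem 1.10] gives $2\cdot16^r$ for $\alpha=8r$ and $16^r$ for $\alpha=8r-4$, which is $c(\alpha)$.

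## 3. The constants are optimal.

We now remove the hypothesis of linearity. The idea is to make the class $y$ hyperbolic by attaching a cell. This kills the Witt group in degree 0, but in degree $\alpha$ it kills only the image of $\mu$.

**3.1. THEOREM.** *Let $R=\mathbf Z$ or $\mathbf R$. There is an $R$-algebra $A$ with antiinvolution, whose negative K-groups vanish, such that ${}_1W_0(A)=0$ and ${}_\varepsilon W_\alpha(A)$ has exponent exactly $d\,c(\alpha)$.*

*Proof.* Give $R\times R$ the involution which exchanges the factors. The associated Poincaré category is hyperbolic, so

$${}_\delta\mathbf K^m(R\times R)\simeq G_+\wedge K(R),$$

and all its Witt groups vanish. With $D$ as in 2.5, let

$$T=D\times(R\times R),\qquad f:R\to T\text{ the unit map},\qquad A=\Gamma(f).$$

The Witt groups of $T$ are those of $D$. Lemma 2.3 applies to $f$, because $D$ is Morita equivalent to $S^\alpha R$.

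In degree 0, Lemma 2.3 and 2.5(i) give an exact sequence

$${}_1GW_0(R)\xrightarrow{\ f_*\ }{}_1GW_0(T)\longrightarrow{}_1GW_0(A)\longrightarrow{}_1L^0_{-1}(R)=0.$$

By 2.5(ii), the group ${}_1W_0(T)={}_1W_0(D)$ is generated by $y$, which is the class of $f_*\langle1\rangle$. So ${}_1GW_0(A)$ is generated by hyperbolic classes, and ${}_1W_0(A)=0$.

In degree $\alpha$, consider the diagram with exact rows whose vertical arrows are the hyperbolic maps:

$$\begin{array}{ccccc}K_\alpha(R)&\longrightarrow&K_\alpha(T)&\longrightarrow&K_\alpha(A)\\ \downarrow&&\downarrow&&\downarrow\\ {}_\varepsilon GW_\alpha(R)&\longrightarrow&{}_\varepsilon GW_\alpha(T)&\longrightarrow&{}_\varepsilon GW_\alpha(A).\end{array}$$

As a map of rings without involution, $f$ has a retraction, given by either factor $R$. Hence $K_{\alpha-1}(R)\to K_{\alpha-1}(T)$ is injective, and $K_\alpha(T)\to K_\alpha(A)$ is onto. If an element of ${}_\varepsilon GW_\alpha(T)$ becomes hyperbolic over $A$, we may therefore subtract a hyperbolic class from it so that it comes from $R$. This shows that the sequence

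$${}_\varepsilon W_\alpha(R)\xrightarrow{\ \mu\ }{}_\varepsilon W_\alpha(T)\longrightarrow{}_\varepsilon W_\alpha(A)$$

is exact. The middle group is $W(R)=\mathbf Z$, and by Proposition 2.6 the image of $\mu$ is $d\,c(\alpha)\mathbf Z$. So ${}_\varepsilon W_\alpha(A)$ contains a cyclic group of order $d\,c(\alpha)$. Since ${}_1W_0(A)=0$, Theorem 1.7 shows that ${}_\varepsilon W_\alpha(A)$ is killed by this number. ∎

To pass to even and quadratic forms we use Karoubi's ring $UA$ [10]. It is the mapping cone of the diagonal embedding $A\times A\to M_2(A)$, for the antiinvolutions

$$(x,z)\mapsto(\bar z,\bar x)\qquad\text{and}\qquad\begin{pmatrix}x&v\\ w&z\end{pmatrix}\mapsto\begin{pmatrix}\bar z&\bar v\\ \bar w&\bar x\end{pmatrix}.$$

**3.2. LEMMA.** *If the negative K-groups of $A$ vanish, then so do those of $UA$, and ${}_\delta\mathbf K^m(UA)\simeq S^\sigma\wedge{}_\delta\mathbf K^m(A)$ for all $m$.*

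*Proof.* Put $X={}_\delta\mathbf K^m(M_2(A))$. By Morita equivalence, $X\simeq{}_\delta\mathbf K^m(A)$. As above, ${}_\delta\mathbf K^m(A\times A)\simeq G_+\wedge K(A)$. The map from this induced spectrum to $X$ is adjoint to the map $K(A)\to K(M_2(A))$ given by the upper left corner, which is an equivalence. It is therefore identified with the canonical map $G_+\wedge X\to X$, whose cofiber is $S^\sigma\wedge X$. We conclude by Lemma 2.3. ∎

**3.3. THEOREM.** *Let $\alpha=2k>0$, let $\delta=\pm1$ and put $\delta'=(-1)^k\delta$.*

*(1) For $m\in\{0,1,2\}$ and $n\ge2m$, there is a ring $A$ such that ${}_\delta W^m_n(A)=0$ and ${}_{\delta'}W^m_{n+\alpha}(A)$ has exponent exactly $8c(\alpha)$.*

*(2) For $n\ge0$, there is a real algebra $A$ such that ${}_\delta W_n(A)=0$ and ${}_{\delta'}W_{n+\alpha}(A)$ has exponent exactly $c(\alpha)$.*

*Consequently, for each kind of form, homomorphisms $\beta,\beta'$ of period $\alpha$ whose composites are multiplication by an integer $N$ exist for all rings and all degrees if and only if $8c(\alpha)$ divides $N$. They exist for all rings containing $1/2$ and all degrees if and only if $c(\alpha)$ divides $N$.*

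*Proof.* Let $A_0$ be the ring of Theorem 3.1, with $R=\mathbf Z$ in case (1). In case (2) take $R=\mathbf R$ and $m=0$. Put $A=S^{n-2m}U^{2m}A_0$. By Lemmas 2.3 and 3.2 and by 1.2(c), we have for each sign $\eta$

$${}_{(-1)^m\eta}\mathbf K^m(A)\simeq S^{n-2m}\wedge S^{2m\sigma}\wedge S^{2m-2m\sigma}\wedge{}_\eta\mathbf K^0(A_0)\simeq S^n\wedge{}_\eta\mathbf K^0(A_0).$$

This proves (1) and (2) for $\delta=(-1)^m$. For the other sign, we replace $A$ by $M_2(A)$ with the antiinvolution adjoint to the standard skew form.

For these rings $\beta'=0$, so $N$ must kill ${}_{\delta'}W^m_{n+\alpha}(A)$. This gives the necessity in the last assertion. The sufficiency is Theorem 1.7, together with 2.4. ∎

**3.4.** Theorem 3.3 determines the constants valid in all degrees at once, which is the problem considered in [11]. It also determines the best constant in each single degree $n\ge2m$, and in each degree $n\ge0$ when $1/2\in A$. We make no claim of optimality in a single degree below these bounds. The rings of Theorem 3.1 are not commutative; for commutative rings we have proved optimality only among module maps (2.7).
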